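\documentclass[reqno, 11pt]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Around the square-root barrier]{Around the square-root barrier:\\
an elementary count for a cubic of Perazzo type}
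\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D25 (11D45, 11H06, 11L40)}

\begin{document}

\begin{abstract}
We give a short elementary proof of the asymptotic formula of Browning, Munshi and Wang for the integer zeros of $x_1y_1^2+x_2y_2^2+x_3y_3^2$, with a sharper error term.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset \PP^{n-1}$ be a cubic hypersurface over $\QQ$ with mild singularities. Away from accumulating subsets, the Manin conjecture \cite{FMT} leads one to expect about $B^{n-3}$ rational points of height at most $B$, up to a power of $\log B$. For $n=6$ this is only the square root of the number of available integer vectors, which puts cubic fourfolds outside the usual range of the circle method. Nevertheless, Browning, Munshi and Wang \cite{BMW} have recently made that method work for the form
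\[
F(\x,\y)=x_1y_1^2+x_2y_2^2+x_3y_3^2.
\]
The purpose of this paper is to prove their asymptotic formula by elementary means.

Given a weight $W:\RR^6\to \RR_{\geq 0}$, the counting function and the real density are
\begin{equation}\label{eq:defs}
N(B)=\sum_{\substack{\x,\y\in \ZZ^3\\ F(\x,\y)=0}}W\left(\frac{(\x,\y)}{B}\right),
\qquad
\sigma_\infty=\lim_{\epsilon\to 0}\frac{1}{2\epsilon}\int_{|F(\x,\y)|\leq \epsilon}W(\x,\y)\dif\x\dif\y.
\end{equation}
We shall establish the following estimate.

\begin{theorem}\label{t:main}
Suppose that $W:\RR^6\to\RR_{\geq 0}$ is smooth and that its support is a compact subset of $\{(\x,\y)\in\RR^6: y_1y_2y_3\neq 0\}$. Then, for $B\geq 2$, we have
\[
N(B)=\frac{\sigma_\infty}{\zeta(3)}B^3\log B+O(B^3),
\]
where the implied constant depends only on $W$.
\end{theorem}

This contains \cite[Thm.~1.1]{BMW}, which has the same hypotheses and the error term $O(B^3(\log B)^{\varepsilon})$. The main term is matched with the predictions of Manin and Peyre in \cite[\S 2]{BMW}.

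\begin{remark}
The error term cannot be $o(B^3)$ for every $W$. Indeed, replacing $W(\z)$ by $W(\z/2)$ turns $N(B)$ into $N(2B)$ and $\sigma_\infty$ into $8\sigma_\infty$. This gives two formulae for $N(2B)$, and their main terms differ by $8\sigma_\infty B^3(\log 2)/\zeta(3)$.
\end{remark}

We next describe the closest earlier work. The only previous proof of the asymptotic formula that we know of is the one in \cite{BMW}. It combines the smooth $\delta$-method with the large sieve for real characters, averages of Hooley's $\Delta$-function over polynomial values, and an analysis of the dual variety. Our argument needs none of these. On the other hand, it depends on $F$ being linear in $\x$, and it says nothing about the scope of the circle method.

Fixing $\y$ and counting $\x$ in a lattice is a familiar strategy. Versions of it appear in work of Thunder \cite{Thunder} on flag varieties, and of Browning and Heath-Brown \cite{BHB} on the analogue of $F$ with four terms. For $F$ itself, it is explained heuristically in \cite[\S 9]{BMW} that each dyadic range of $\gcd(y_1,y_2,y_3)$ should supply about $B^3$ zeros. The difficulty is to sum the errors in the lattice point counts without losing a factor $\log B$.

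Upper bounds with no such loss were obtained by Le Boudec \cite{LB}, in his study of the threefold $F=0$ in $\PP^2\times\PP^2$. His key estimate \cite[Lemma~4]{LB} counts points on the conics obtained by fixing $\x$. It rests on a uniform bound for conics and on a deep result of Browning \cite[Prop.~1]{Browning} about how often a diagonal conic is soluble. We use neither, but we borrow the first change of variables in the proof of \cite[Lemma~5]{LB}. Two further devices are classical. The spacing argument in Section~\ref{s:error} is a form of the usual bound for primitive lattice points, as in Heath-Brown \cite[Lemma~3]{HB}, and averaging local conditions by means of Jacobi symbols is standard in the study of families of conics, as in Guo \cite{Guo}.

\medskip

We end the introduction with an outline of the proof. For fixed $\y$, the zeros $\x$ form a lattice of rank $2$, and they can be counted with error $O(1+B/\lambda(\y))$, where $\lambda(\y)$ is the length of a shortest non-zero vector. The main terms are easy to sum. What remains is to show that $1/\lambda(\bt)$ has average $O(1/T)$ over primitive vectors $\bt$ whose coordinates have order $T$.

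Suppose for simplicity that $t_1,t_2,t_3$ are pairwise coprime. A shortest vector $\x$ has length $O(T)$ and satisfies
\[
x_1\rho^2+x_2\equiv 0 \bmod{t_3^2}, \quad\text{where}\quad t_1\equiv \rho t_2 \bmod{t_3^2}.
\]
The proof rests on two properties of this modulus. Since it has order $T^2$, the residue $\rho$ determines $(t_1,t_2)$ up to $O(1)$ choices. Since it is a square, the number of roots $\rho$ is controlled by Jacobi symbols of period at most $T$, which is also the size of the range for $x_1$ and $x_2$. Thus the only cancellation we need is the vanishing of a character sum over a full period.

\section{Enter the geometry of numbers}\label{s:lattice}

\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, and we put $\y^2=(y_1^2,y_2^2,y_3^2)$ and $\gcd(\y)=\gcd(y_1,y_2,y_3)$. Fix $C\geq 2$ such that
\[
\|\x\|\leq C \quad\text{and}\quad C^{-1}\leq |y_1|,|y_2|,|y_3|\leq C
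\]
on the support of $W$. Implied constants may depend on $W$ and $C$.

\subsection*{Lattice points}
Let $\Lambda\subset\RR^2$ be a lattice of determinant $\Delta$, whose shortest non-zero vectors have length $\lambda$. Minkowski's convex body theorem gives
\begin{equation}\label{eq:mink}
\lambda^2\leq 4\Delta/\pi.
\end{equation}
We shall need the following standard estimate.

\begin{lemma}\label{lem:lattice}
Let $f:\RR^2\to\RR$ be smooth and supported in a disc of radius $O(1)$, with $\|\nabla f\|\ll 1$. Then
\[
\sum_{\x\in\Lambda}f(\x/B)=\frac{B^2}{\Delta}\int_{\RR^2}f+O\left(1+\frac{B}{\lambda}\right).
\]
\end{lemma}

\begin{proof}
Any smooth compactly supported function $\psi$ on $\RR$ satisfies
\begin{equation}\label{eq:1d}
\Big|\sum_{m\in\ZZ}\psi(m)-\int_\RR\psi\Big|\leq\int_\RR|\psi'|.
\end{equation}
After a rotation, $\Lambda$ has a basis $(\lambda,0)$, $(\beta,\nu)$, where $\nu=\Delta/\lambda\gg\lambda$ by \eqref{eq:mink}. Its points are $(m\lambda+k\beta,k\nu)$ for $m,k\in \ZZ$, and only $O(1+B/\nu)$ values of $k$ are relevant. Put $f_1(s)=\int_\RR f(r,s)\dif r$. Applying \eqref{eq:1d} to the sum over $m$, we get
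\[
\sum_{\x\in\Lambda}f(\x/B)=\frac{B}{\lambda}\sum_{k\in\ZZ}f_1(k\nu/B)+O\left(1+\frac{B}{\nu}\right).
\]
By \eqref{eq:1d} again, the sum over $k$ is $(B/\nu)\int_{\RR^2}f+O(1)$. The lemma follows.
\end{proof}

For $\y\in\ZZ^3$ with $y_1y_2y_3\neq 0$, consider the rank $2$ lattice
\[
\Lambda(\y)=\{\x\in\ZZ^3: F(\x,\y)=0\},
\]
and let $\lambda(\y)$ be the length of its shortest non-zero vectors. If $\y=h\bt$ with $h=\gcd(\y)$, then $\Lambda(\y)=\Lambda(\bt)$. The map $\x\mapsto\x\cdot\bt^2$ sends $\ZZ^3$ onto $\ZZ$. Hence a basis of $\Lambda(\bt)$ can be completed to a basis of $\ZZ^3$ by a vector at distance $1/\|\bt^2\|$ from the plane spanned by $\Lambda(\bt)$, and so
\begin{equation}\label{eq:det}
\det\Lambda(\y)=\|\bt^2\|=\frac{\|\y^2\|}{\gcd(\y)^2}.
\end{equation}

For $\y\in\RR^3$ with $y_3\neq 0$, define
\[
J(\y)=\frac{1}{y_3^2}\int_{\RR^2}W\left(x_1,x_2,-\frac{x_1y_1^2+x_2y_2^2}{y_3^2},\y\right)\dif x_1\dif x_2,
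\]
and put $J(\y)=0$ if $y_3=0$. Then $J$ is smooth, and it vanishes unless $C^{-1}\leq|y_i|\leq C$ for each $i$. On using $F$ in place of $x_3$ as a variable of integration in \eqref{eq:defs}, we find that
\begin{equation}\label{eq:J}
\int_{\RR^3}J(\y)\dif\y=\sigma_\infty.
\end{equation}

We now apply Lemma~\ref{lem:lattice} to the restriction of $\x\mapsto W(\x,\y/B)$ to the plane spanned by $\Lambda(\y)$. The area element of this plane is $\|\y^2\|y_3^{-2}\dif x_1\dif x_2$. It therefore follows from \eqref{eq:det} that
\[
\sum_{\x\in\Lambda(\y)}W\left(\frac{(\x,\y)}{B}\right)=\gcd(\y)^2J(\y/B)+O\left(1+\frac{B}{\lambda(\y)}\right),
\]
uniformly in $\y$.

\subsection*{Summary}
We sum the last estimate over the $O(B^3)$ vectors $\y\in\ZZ^3$ with $B/C\leq|y_i|\leq CB$ for each $i$. Since $\lambda(\y)$ does not depend on the signs of the $y_i$, this gives
\begin{equation}\label{eq:split}
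N(B)=M(B)+O\left(B^3+B\,E(B)\right),
\end{equation}
where
\[
M(B)=\sum_{\y\in\ZZ^3}\gcd(\y)^2J(\y/B),
\qquad
E(B)=\sum_{\substack{\y\in\NN^3\\ B/C\leq y_i\leq CB}}\frac{1}{\lambda(\y)}.
\]
These sums are estimated in Propositions~\ref{p:main} and~\ref{p:error}.

\section{Quadratic congruences}\label{s:cong}

For $n\in\NN$ and $v_1,v_2\in\ZZ$, let
\[
r_n(v_1,v_2)=\#\left\{\rho\in(\ZZ/n^2\ZZ)^\times: v_1\rho^2+v_2\equiv 0\bmod{n^2}\right\}.
\]
The treatment of $E(B)$ relies on this function being bounded on average, in the following sense.

\begin{lemma}\label{lem:roots}
Let $V_1,V_2>0$ and put $V=\sqrt{V_1V_2}$. Then
\[
\sum_{n\leq V}\ \sum_{\substack{0<|v_1|\leq V_1\\ 0<|v_2|\leq V_2}}\frac{r_n(v_1,v_2)}{|v_1v_2|^{1/2}}\ll V^2,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix $n\leq V$ and denote the inner sum by $S(n)$. If $r_n(v_1,v_2)\neq 0$, then $\gcd(v_1,n^2)=\gcd(v_2,n^2)=e$, say. Put $v_i=ew_i$ and $q=n^2/e$. Then $w_1w_2$ is coprime to $q$, and the congruence becomes $(w_1\rho)^2\equiv-w_1w_2\bmod{q}$. Each solution modulo $q$ has $e$ lifts modulo $n^2$. Moreover, a unit $a$ has $1+(\frac{a}{p})$ square roots modulo a power of an odd prime $p$, and at most $4$ modulo a power of $2$. Hence
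\[
r_n(v_1,v_2)\leq 4e\prod_{\substack{p\mid q\\ p>2}}\left(1+\left(\frac{-w_1w_2}{p}\right)\right)
=4e\sumflat_{d\mid q}\left(\frac{-w_1w_2}{d}\right),
\]
where $\flat$ restricts the sum to odd square-free $d$. Note that any such $d$ divides $n$.

The product is non-negative for all integers $w_1,w_2$. We may therefore drop the coprimality condition when summing over them. Since $|v_1v_2|^{1/2}=e|w_1w_2|^{1/2}$, we obtain
\begin{equation}\label{eq:Sn}
S(n)\leq 4\sum_{e\mid n^2}\ \sumflat_{d\mid n}\left|A_d(V_1/e)A_d(V_2/e)\right|,
\end{equation}
where
\[
A_d(Z)=\sum_{0<|w|\leq Z}\left(\frac{w}{d}\right)\frac{1}{|w|^{1/2}}.
\]

Trivially $A_d(Z)\ll Z^{1/2}$ for all $Z>0$, so that every summand in \eqref{eq:Sn} is $O(V/e)$. When $d>1$ we also have $A_d(Z)\ll d^{1/2}$. Indeed, $(\frac{\cdot}{d})$ is then a non-principal character modulo $d$, and so its sum over any interval has modulus at most $d$. By partial summation the terms with $|w|>d$ contribute $O(d^{1/2})$, and the same bound is trivial for the remaining terms. Since $n\leq V$, a summand in \eqref{eq:Sn} with $d>1$ is therefore
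\[
\ll\min\{V/e,d\}\leq\left(\frac{Vd}{e}\right)^{1/2}\leq\frac{V}{e^{1/2}(n/d)^{1/2}}.
\]
It follows that
\[
\frac{S(n)}{V}\ll\sum_{e\mid n^2}\frac{1}{e^{1/2}}\sum_{k\mid n}\frac{1}{k^{1/2}}
\leq\prod_{p\mid n}\left(1-p^{-1/2}\right)^{-2}
\ll\sum_{k\mid n}\frac{1}{k^{1/3}},
\]
because $(1-p^{-1/2})^{-2}\leq 1+p^{-1/3}$ for all large $p$. The sum of the right hand side over $n\leq V$ is at most $\zeta(4/3)V$, which proves the lemma.
\end{proof}

\section{The main term}\label{s:main}

\begin{proposition}\label{p:main}
We have
\[
M(B)=\frac{\sigma_\infty}{\zeta(3)}B^3\log B+O(B^3).
\]
\end{proposition}

\begin{proof}
Let $\phi_2(d)=\sum_{kl=d}\mu(k)l^2$ be the Jordan totient, so that $0<\phi_2(d)\leq d^2$ and $h^2=\sum_{d\mid h}\phi_2(d)$. Then
\[
M(B)=\sum_{d\leq CB}\phi_2(d)\sum_{\z\in\ZZ^3}J(d\z/B).
\]
For $d\leq CB$, the support of $\z\mapsto J(d\z/B)$ meets $O((B/d)^3)$ unit cubes of the integer lattice, and on each of them the function varies by $O(d/B)$. By \eqref{eq:J}, the inner sum is thus $\sigma_\infty(B/d)^3+O((B/d)^2)$. Hence
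\[
M(B)=\sigma_\infty B^3\sum_{d\leq CB}\frac{\phi_2(d)}{d^3}+O(B^3).
\]
It remains to note that
\[
\sum_{d\leq CB}\frac{\phi_2(d)}{d^3}=\sum_{k\leq CB}\frac{\mu(k)}{k^3}\left(\log\frac{CB}{k}+O(1)\right)=\frac{\log B}{\zeta(3)}+O(1).\qedhere
\]
\end{proof}

\section{The treatment of \texorpdfstring{$E(B)$}{E(B)}}\label{s:error}

We begin with primitive vectors. Put $c=C^{-2}$ and
\[
L(T)=\sum_{\substack{\bt\in\NN^3,\ \gcd(\bt)=1\\ cT\leq t_i\leq T}}\frac{1}{\lambda(\bt)}.
\]

\begin{lemma}\label{lem:short}
For $T\geq 1$, we have $L(T)\ll T^2$.
\end{lemma}

\begin{proof}
For each $\bt$ in the sum, choose $\x\in\Lambda(\bt)$ with $\|\x\|=\lambda(\bt)$. By \eqref{eq:mink} and \eqref{eq:det} we have $\|\x\|\leq 2T$. Put
\[
g_1=\gcd(t_2,t_3),\quad g_2=\gcd(t_1,t_3),\quad g_3=\gcd(t_1,t_2).
\]
Permuting the coordinates of $\bt$ does not change $\lambda(\bt)$, so it is enough to consider those $\bt$ for which
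\begin{equation}\label{eq:order}
g_3\leq\min\{g_1,g_2\}.
\end{equation}

\medskip
\noindent
{\em The case $x_1x_2=0$.}
Suppose that $x_1=0$, the argument for $x_2=0$ being the same. Write $(t_2,t_3)=g_1(a,b)$ and $m=\max\{a,b\}$. Then $(x_2,x_3)$ is a non-zero integer multiple of $(b^2,-a^2)$, whence $\lambda(\bt)\geq m^2$. Given $m$, there are at most $2m$ choices for $(a,b)$, at most $T/m$ for $g_1$, and at most $T$ for $t_1$. The contribution to $L(T)$ is therefore at most $2T^2\sum_{m\geq 1}m^{-2}\ll T^2$.

\medskip
\noindent
{\em The case $x_1x_2\neq 0$.}
Since $\bt$ is primitive, the $g_i$ are pairwise coprime and we may write
\[
t_1=g_2g_3u_1,\quad t_2=g_1g_3u_2,\quad t_3=g_1g_2u_3.
\]
By the definition of the $g_i$, the positive integers $u_1,u_2,u_3$ are pairwise coprime. The equation $F(\x,\bt)=0$ shows that $g_i^2\mid x_it_i^2$. Since $\gcd(g_i,t_i)=1$, we have $x_i=g_i^2v_i$ for integers $v_i$, and the equation becomes
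\begin{equation}\label{eq:reduced}
v_1u_1^2+v_2u_2^2+v_3u_3^2=0.
\end{equation}
The new variables satisfy $v_1v_2\neq 0$, together with
\[
cU_i\leq u_i\leq U_i,\quad |v_i|\leq V_i,
\qquad\text{where}\quad
U_i=\frac{Tg_i}{g_1g_2g_3},\quad V_i=\frac{2T}{g_i^2}.
\]
Furthermore,
\begin{equation}\label{eq:lower}
\lambda(\bt)\geq|x_1x_2|^{1/2}=g_1g_2|v_1v_2|^{1/2}.
\end{equation}

Put $n=u_3$ and define $\rho\in(\ZZ/n^2\ZZ)^\times$ by $u_1\equiv\rho u_2\bmod{n^2}$. By \eqref{eq:reduced}, this residue is one of those counted by $r_n(v_1,v_2)$. We claim that only $O(g_1g_2/g_3^2)$ vectors $\bt$ give rise to any one choice of $\bg=(g_1,g_2,g_3)$, $n$ and $\rho$.

To see this, note that such a vector is determined by the coprime pair $(u_1,u_2)$. If $(u_1,u_2)$ and $(u_1',u_2')$ are two different such pairs, then $u_1u_2'-u_1'u_2$ is a non-zero multiple of $n^2$. Hence
\[
\left|\frac{u_1}{u_2}-\frac{u_1'}{u_2'}\right|\geq\frac{n^2}{U_2^2}\geq\frac{c^2U_3^2}{U_2^2}.
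\]
All of these fractions lie between $0$ and $U_1/(cU_2)$, and so their number is at most
\[
1+\frac{U_1U_2}{c^3U_3^2}=1+\frac{g_1g_2}{c^3g_3^2}\ll\frac{g_1g_2}{g_3^2},
\]
by \eqref{eq:order}. This proves the claim.

Combining the claim with \eqref{eq:lower}, we see that the present case contributes
\[
\ll\sum_{\bg\in\NN^3}\frac{1}{g_3^2}\sum_{n\leq U_3}\ \sum_{\substack{0<|v_1|\leq V_1\\ 0<|v_2|\leq V_2}}\frac{r_n(v_1,v_2)}{|v_1v_2|^{1/2}}.
\]
Now $\sqrt{V_1V_2}=2T/(g_1g_2)=2U_3$. Lemma~\ref{lem:roots} therefore shows that this is
\[
\ll\sum_{\bg\in\NN^3}\frac{T^2}{(g_1g_2g_3)^2}\ll T^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:error}
We have $E(B)\ll B^2$.
\end{proposition}

\begin{proof}
Write $\y=h\bt$ with $h=\gcd(\y)$, so that $\lambda(\y)=\lambda(\bt)$. Then Lemma~\ref{lem:short} gives
\[
E(B)=\sum_{h\leq CB}L(CB/h)\ll\sum_{h\geq 1}\frac{B^2}{h^2}\ll B^2.\qedhere
\]
\end{proof}

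Theorem~\ref{t:main} follows on inserting Propositions~\ref{p:main} and~\ref{p:error} into \eqref{eq:split}.

\end{document}
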